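\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Lower bounds for the number of Neumann nodal domains for the square and other polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how few nodal domains a high-energy eigenfunction of the square can have. For the Dirichlet condition, Stern found in 1925 an infinite sequence of eigenfunctions with only two.

We prove that for the Neumann condition the number of nodal domains always tends to infinity. On any rectangle, every Neumann eigenfunction with eigenvalue $\lambda$ has at least $c_\epsilon\lambda^{1/2-\epsilon}$ nodal domains, and the exponent $1/2$ is optimal. The same lower bound holds for three triangles, including the equilateral one. For the square, $\epsilon$ can be dropped for almost all eigenvalues, and only the second eigenvalue has an eigenfunction with two nodal domains.

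We also show that Stern's sequence survives for every Robin parameter $h>0$.
\end{abstract}

\paragraph{MSC classification (2020):} 35P20, 35B05, 42A05, 58J50.

\tableofcontents

\section{Introduction.}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with outer unit normal $\mathbf n$, and let $h\geq 0$. We write $\lambda_{k,h}(\Omega)$, $k\geq1$, for the eigenvalues of the problem
\[
-\Delta\Psi=\lambda\Psi\ \text{ in }\Omega\,,\qquad
\partial_{\mathbf n}\Psi+h\Psi=0\ \text{ on }\partial\Omega\,,
\]
in increasing order and repeated according to multiplicity. The value $h=0$ gives the Neumann problem, and $h=+\infty$ stands for the Dirichlet problem. Eigenfunctions are always real and non-zero. The number of nodal domains of $\Psi$, that is, of components of $\{\Psi\neq0\}$ in $\Omega$, is denoted by $\mu(\Psi)$.

By Courant's theorem \cite{CH}, $\mu(\Psi)\leq k$ if $\Psi$ belongs to $\lambda_{k,h}(\Omega)$. For the square $S=(0,\pi)^2$, the cases of equality were found in \cite{Pl,BH} for $h=+\infty$, in \cite{HPS} for $h=0$, and by Gittins and Helffer \cite{GH} for large $h$.

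In the other direction, $\mu(\Psi)$ need not grow at all. Stern \cite{St} exhibited Dirichlet eigenfunctions of $S$ with arbitrarily large eigenvalue and two nodal domains. A complete proof is given in \cite{BH}, and the sphere behaves similarly \cite{Le}. The question that we address is the following.

\smallskip
\noindent{\it Does the number of nodal domains of the Neumann eigenfunctions of the square tend to infinity with the eigenvalue, or is there a Neumann analogue of Stern's sequence?}
\smallskip

To our knowledge this has remained open. Helffer and Persson Sundqvist \cite{HPS} analysed the nodal points on $\partial S$ for eigenfunctions of the form
\[
\cos\theta\,\cos px\,\cos qy+\sin\theta\,\cos qx\,\cos py\,,
\]
which covers the eigenspaces of dimension at most two. The multiplicities are unbounded, however. For a general eigenspace, Hoffmann-Ostenhof \cite{HO} proved that a non-constant Neumann eigenfunction of a rectangle has at least one zero on the boundary. We answer the question as follows.

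\begin{thm}\label{thm:rect}
There is an absolute constant $c>0$ with the following property. Let $\lambda>0$ be a Neumann eigenvalue of multiplicity $m$ of the rectangle $(0,\ell_1)\times(0,\ell_2)$. Then every associated eigenfunction $\Psi$ satisfies
\[
\mu(\Psi)\geq 1+c\,\min(\ell_1,\ell_2)\,\frac{\sqrt\lambda}{m}\,.
\]
\end{thm}

The multiplicities grow more slowly than any power of $\lambda$, and the method also applies to the triangles that generate a reflection group.

\begin{thm}\label{thm:main}
Let $\Omega$ be a rectangle, or a triangle with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$. For every $\epsilon\in(0,\frac12)$ there is $c(\Omega,\epsilon)>0$ such that every Neumann eigenfunction $\Psi$ with eigenvalue $\lambda$ satisfies
\[
\mu(\Psi)\geq c(\Omega,\epsilon)\,\lambda^{\frac12-\epsilon}\,.
\]
In particular, $\mu(\Psi)\to+\infty$ along every sequence of Neumann eigenfunctions whose eigenvalues tend to infinity.
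\end{thm}

The exponent $\frac12$ cannot be raised, since $\cos nx$ has $\sqrt\lambda+1$ nodal domains in $S$.

Our starting point is an idea used in \cite[Subsections 3.2 and 5.3]{GH}, and traced there to Pleijel. Whatever the multiplicity, the restriction of $\Psi$ to a side is a non-trivial combination of eigenfunctions of an interval. Sturm's theorem controls its zeros, and Euler's formula relates these zeros to the nodal domains. In \cite{GH} this serves to bound the number of boundary zeros from above. We need a bound from below, and there Sturm's theorem gives only the smallest index that occurs. This index is $0$ whenever $\lambda$ is a perfect square.

We therefore prove in Section~\ref{s:trig} a substitute for Sturm's lower bound that allows low frequencies. It says that a trigonometric polynomial with few zeros cannot have much more mass near the top of its frequency range than near the bottom. The low frequencies on one side of a rectangle are the high frequencies on the adjacent side, so the two sides cannot both have few zeros. This is carried out in Section~\ref{s:rect}, and triangles are treated in Section~\ref{s:tri}.

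We note that counting zeros on a boundary or on an axis of symmetry is an established route to lower bounds for $\mu(\Psi)$ in chaotic systems; see Ghosh--Reznikov--Sarnak \cite{GRS}, Jung--Zelditch \cite{JZ} and Jang--Jung \cite{JJ}. Those works rely on equidistribution, which fails for $\cos nx$. On the flat torus, Bourgain and Rudnick \cite{BR} obtained $\lambda^{1/2-\epsilon}$ nodal intersections with a curve of non-vanishing curvature, a bound that is false for segments. From them we borrow the comparison of the $L^2$ norm of a restriction with a higher norm. The asymptotic nodal counts of Buckley and Wigman \cite{BW} concern toral eigenfunctions with nearly flat coefficients. We make no assumption on the coefficients.

We then return to the square. In Section~\ref{s:generic} we remove the loss $\lambda^{-\epsilon}$ for almost all eigenvalues.

\begin{thm}\label{thm:generic}
There are a constant $c>0$ and a set $\mathcal B\subset\N$ with
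\[
\#(\mathcal B\cap[1,X])=\mathcal O\big(X e^{-\frac12\sqrt{\log X}}\big)
\]
such that $\mu(\Psi)\geq c\sqrt\lambda$ for every Neumann eigenfunction $\Psi$ of $S$ with eigenvalue $\lambda\notin\mathcal B$. The set of $k$ with $\lambda_{k,0}(S)\in\mathcal B$ has density zero.
\end{thm}

We do not prove that $\mathcal B$ can be taken empty. In Section~\ref{s:two} we settle the case of two nodal domains for all eigenvalues.

\begin{thm}\label{thm:two}
A Neumann eigenfunction of $S$ has exactly two nodal domains if and only if its eigenvalue is $\lambda_{2,0}(S)=1$.
\end{thm}

Finally, one may ask at which value of $h$ the Neumann behaviour gives way to the Dirichlet behaviour. In Section~\ref{s:robin} we show that this happens immediately.

\begin{thm}\label{thm:robin}
For every $h\in(0,+\infty)$, there are Robin eigenfunctions of $S$ with arbitrarily large eigenvalue and exactly two nodal domains.
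\end{thm}

Together with Stern's result, this shows that $h=0$ is the only parameter in $[0,+\infty]$ for which the nodal count of the square tends to infinity.

Throughout, $\N=\{0,1,2,\dots\}$, and $c,C$ denote positive absolute constants that may change from line to line.

\section{Formulas for the Neumann eigenfunctions and their boundary zeros.}\label{s:form}

\subsection{Main formulas.}

Consider the rectangle $(0,\ell_1)\times(0,\ell_2)$ and a Neumann eigenvalue $\lambda=\kappa^2$ with $\kappa>0$. Set
\[
E_\lambda=\Big\{(\xi,\eta)\in\tfrac{\pi}{\ell_1}\N\times\tfrac{\pi}{\ell_2}\N\;:\;\xi^2+\eta^2=\lambda\Big\}\,.
\]
The multiplicity of $\lambda$ is $m=\#E_\lambda$, and the eigenfunctions are
\begin{equation}\label{eq:Psi}
\Psi(x,y)=\sum_{(\xi,\eta)\in E_\lambda}a_{\xi,\eta}\cos\xi x\,\cos\eta y\,,\qquad a_{\xi,\eta}\in\R\,.
\end{equation}
Distinct points of $E_\lambda$ differ in both coordinates.

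The points on the axes play a special role. We put $a=a_{\kappa,0}$ and $b=a_{0,\kappa}$, where a coefficient is $0$ if the point is not in $E_\lambda$. We write $\sum^*$ for a sum over the points with $\xi\eta\neq0$, and we set
\[
\delta^2={\sum}^*a_{\xi,\eta}^2\,,\qquad\delta\geq0\,.
\]
The restrictions of $\Psi$ to two adjacent sides are
\begin{equation}\label{eq:fg}
\begin{aligned}
f(y)&:=\Psi(0,y)=a+b\cos\kappa y+{\sum}^*a_{\xi,\eta}\cos\eta y\,,\\
g(x)&:=\Psi(x,0)=b+a\cos\kappa x+{\sum}^*a_{\xi,\eta}\cos\xi x\,.
\end{aligned}
\end{equation}
We regard them as even functions on $\R$ with periods $2\ell_2$ and $2\ell_1$. Neither vanishes identically.

We recall the divisor bound: a fixed positive definite binary quadratic form with integer coefficients represents an integer $n\geq1$ in $\mathcal O_\epsilon(n^\epsilon)$ ways. If $\ell_1^2/\ell_2^2$ is rational, this bounds $m$. If it is irrational, then $m=1$. In both cases,
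\begin{equation}\label{eq:mult}
m\leq C(\ell_1,\ell_2,\epsilon)\,\lambda^\epsilon\,.
\end{equation}

\subsection{From boundary zeros to nodal domains.}

Let $\Omega$ be a rectangle or an equilateral triangle. The reflections in its sides generate a group $\mathcal G$, and the images of $\Omega$ under $\mathcal G$ tile the plane. A Neumann eigenfunction $\Psi$ extends to a $\mathcal G$-invariant real-analytic solution of $-\Delta\Psi=\lambda\Psi$ on $\R^2$. Near a zero of order $j\geq1$, the zero set of such a solution consists of $2j$ arcs issuing from that point; see \cite{Ch} or \cite[Appendix B]{GH}.

Let $Z(\Psi)$ be the number of zeros of $\Psi$ on $\partial\Omega$, corners included. For such a zero $z$, let $\rho(z)$ be the number of nodal arcs that issue from $z$ into $\Omega$. The next lemma is a standard consequence of Euler's formula (compare \cite[Subsection 5.3]{GH}). We give the proof because of the corners.

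\begin{lem}\label{lem:euler}
The number $Z(\Psi)$ is finite, $\rho(z)\geq1$ at each boundary zero, and
\[
\mu(\Psi)\geq1+\frac12\sum_z\rho(z)\geq1+\frac12Z(\Psi)\,.
\]
\end{lem}

\begin{proof}
Suppose that $\Psi$ is even with respect to a line. Its normal derivative vanishes on that line, so by uniqueness for the Cauchy problem $\Psi$ cannot vanish identically there. By analyticity, its zeros on the line are isolated. Hence $Z(\Psi)$ is finite.

For the same reason, a short nodal arc issuing from a boundary zero $z$ lies, apart from $z$, in a single open tile. An element of $\mathcal G$ fixing $z$ maps this tile to $\Omega$. Thus $\rho(z)\geq1$.

The union of $\partial\Omega$ and the zero set of $\Psi$ in $\Omega$ is a finite planar graph. As vertices we take the corners, the boundary zeros, the interior zeros of order at least two, and one point on each closed curve that contains none of these. Every vertex has degree at least $2$, and a boundary zero $z$ has degree $2+\rho(z)$. The bounded faces are the nodal domains. With $E$ edges and $V$ vertices, Euler's formula gives
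\[
\mu(\Psi)\geq1+E-V=1+\sum_{\text{vertices }v}\Big(\frac{\deg v}2-1\Big)\geq1+\frac12\sum_z\rho(z)\,.\qedhere
\]
\end{proof}

\section{A lower bound for the number of zeros of a trigonometric polynomial.}\label{s:trig}

\subsection{Main statement.}

Let $f\not\equiv0$ be a real trigonometric polynomial of period $L$,
\[
f(y)=\sum_\omega\hat f(\omega)e^{i\omega y}\,,\qquad\omega\in\tfrac{2\pi}L\Z\,.
\]
We write $\langle\cdot\rangle$ for the mean over a period and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. We denote by $\nu(f)$ the number of distinct zeros of $f$ in $\R/L\Z$, divided by $L$.

We use the classical kernel
\[
K(t)=\frac3{8\pi}\Big(\frac{\sin(t/4)}{t/4}\Big)^4\,,\qquad 0\leq K(t)\leq C(1+|t|)^{-4}\,,
\]
whose Fourier transform is the cubic spline
\[
P(s)=\int_\R K(t)e^{ist}\,dt=
\begin{cases}
1-6s^2+6|s|^3\,,&|s|\leq\frac12\,,\\
2(1-|s|)^3\,,&\frac12\leq|s|\leq1\,,\\
0\,,&|s|\geq1\,.
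\end{cases}
\]
The function $P$ is even and decreases on $[0,1]$. Therefore
\[
w(s):=2P(1-s)^2-P(s)^2
\]
increases on $[0,1]$. From $P(\frac12)=\frac14$, $P(\frac16)=\frac{31}{36}$ and $P(\frac56)=\frac1{108}$, we get
\begin{equation}\label{eq:wval}
w(0)=-1\,,\qquad w(\tfrac12)>0\,,\qquad w(\tfrac56)>\tfrac54\,,\qquad w(1)=2\,.
\end{equation}
If all the frequencies of $f$ lie in $[-\kappa,\kappa]$, we set
\[
W_\kappa(f)=\sum_\omega|\hat f(\omega)|^2\,w\big(|\omega|/\kappa\big)\,.
\]

\begin{prop}\label{prop:trig}
If all the frequencies of $f$ lie in $[-\kappa,\kappa]$, then
\begin{align}
W_\kappa(f)&\leq C\,\frac{\nu(f)}\kappa\,\|f\|_\infty^2\,,\label{eq:Linf}\\
W_\kappa(f)&\leq C\,\Big(\frac{\nu(f)}\kappa\Big)^{1/2}\|f\|_4^2\,.\label{eq:L4}
\end{align}
\end{prop}

\begin{rem}
Fej\'er \cite{Fe} proved that the leading coefficient of a non-negative cosine polynomial is, in absolute value, at most its constant term. Our proof localises this inequality, by means of a sampling formula in the spirit of M.~Riesz \cite[Chapter X]{Zy}. We have $W_\kappa(a+b\cos\kappa y)=b^2-a^2$, so the sign of $W_\kappa$ detects Fej\'er's threshold exactly. This precision is needed in Lemma~\ref{lem:sum}.
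\end{rem}

Replacing $f(y)$ by $f(y/\kappa)$, we assume for the rest of this section that $\kappa=1$.

\subsection{A sampling formula.}

We introduce a low-frequency part and a high-frequency part of $f$:
\[
A(y)=\sum_\omega\hat f(\omega)P(\omega)e^{i\omega y}\,,\qquad
B(y)=2\sum_\omega\hat f(\omega)P(\omega-1)e^{i\omega y}\,.
\]
The function $A$ is real, and only frequencies $\omega>0$ contribute to $B$. Since $|\hat f(-\omega)|=|\hat f(\omega)|$ and $P(1)=0$, Parseval's identity gives
\begin{equation}\label{eq:pars}
\big\langle|B|^2-A^2\big\rangle=W_1(f)\,.
\end{equation}

\begin{lem}\label{lem:samp}
Let $\theta\in\R$ and $t_n=\theta+2\pi n$. For every $y\in\R$,
\begin{equation}\label{eq:samp}
2\pi\sum_{n\in\Z}K(t_n)f(y+t_n)=A(y)+\Re\big(e^{i\theta}B(y)\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Poisson's summation formula, applied to $t\mapsto K(t)e^{i\omega t}$, gives
\[
2\pi\sum_nK(t_n)e^{i\omega t_n}=\sum_{j\in\Z}e^{ij\theta}P(\omega-j)\,.
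\]
For $|\omega|\leq1$, only $j=0,\pm1$ can contribute. We multiply by $\hat f(\omega)e^{i\omega y}$ and sum over $\omega$. The term $j=0$ gives $A(y)$, and the term $j=1$ gives $\frac12e^{i\theta}B(y)$. As $f$ is real and $P$ is even, the term $j=-1$ gives the complex conjugate of the latter.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trig}.}

Let $d(y)$ be the distance from $y$ to the zero set of $f$, with $d\equiv+\infty$ if $f$ has no zero. We use Peetre's maximal function
\[
f^*(y)=\sup_{t\in\R}\frac{|f(y+t)|}{1+|t|}\,.
\]
By the decay of $K$, for all $D\geq0$ and all $\theta$,
\begin{equation}\label{eq:tail}
2\pi\sum_{|t_n|\geq D}K(t_n)|f(y+t_n)|\leq Cf^*(y)(1+D)^{-2}\,.
\end{equation}
Taking $D=0$ and maximising the absolute value of \eqref{eq:samp} over $\theta$, we obtain
\begin{equation}\label{eq:plus}
|A(y)|+|B(y)|\leq Cf^*(y)\,.
\end{equation}

Now fix $y$, and choose a sign $\sigma$ such that $\sigma f(y+t)\geq0$ for $|t|<d(y)$. We multiply \eqref{eq:samp} by $\sigma$. The terms with $|t_n|<d(y)$ are non-negative, and \eqref{eq:tail} controls the others. We choose $\theta$ such that $\sigma\Re(e^{i\theta}B(y))=-|B(y)|$, and we find that
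\begin{equation}\label{eq:minus}
|B(y)|-|A(y)|\leq|B(y)|-\sigma A(y)\leq Cf^*(y)(1+d(y))^{-2}\,.
\end{equation}
Combining \eqref{eq:pars}, \eqref{eq:plus} and \eqref{eq:minus} yields
\begin{equation}\label{eq:key}
W_1(f)\leq C\big\langle(f^*)^2(1+d)^{-2}\big\rangle\,.
\end{equation}

The points of $\R/L\Z$ that are closest to a given zero contribute at most $\int_\R(1+|t|)^{-2}dt=2$ to the integral of $(1+d)^{-2}$. Hence
\[
\big\langle(1+d)^{-4}\big\rangle\leq\big\langle(1+d)^{-2}\big\rangle\leq2\nu(f)\,.
\]
Since $f^*\leq\|f\|_\infty$, inequality \eqref{eq:Linf} follows.

By \eqref{eq:key} and the Cauchy--Schwarz inequality, \eqref{eq:L4} follows once we know that $\|f^*\|_4\leq C\|f\|_4$. Put $F=f^4+4|f|^3|f'|$. Then $f(z)^4\leq\int_z^{z+1}F$ for every $z$. Moreover, $1+|s|\leq2(1+|t|)$ for $s\in[t,t+1]$. Therefore
\[
f^*(y)^4\leq16\int_\R F(y+s)(1+|s|)^{-4}\,ds\,,
\]
and so $\|f^*\|_4^4\leq C\langle F\rangle$. Bernstein's inequality $\|f'\|_4\leq\|f\|_4$ \cite[Chapter X]{Zy} and H\"older's inequality give $\langle F\rangle\leq5\|f\|_4^4$. This completes the proof.\qed

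\section{Lower bound for the number of nodal domains of a rectangle.}\label{s:rect}

We keep the notation of \eqref{eq:Psi} and \eqref{eq:fg}. A period of $f$ contains at most twice as many zeros as the closed side $\{0\}\times[0,\ell_2]$. Hence $\nu(f)\leq Z(\Psi)/\ell_2$, and likewise $\nu(g)\leq Z(\Psi)/\ell_1$. Thus
\begin{equation}\label{eq:Znu}
Z(\Psi)\geq\tfrac12\min(\ell_1,\ell_2)\big(\nu(f)+\nu(g)\big)\,.
\end{equation}

\subsection{Two adjacent sides taken together.}

\begin{lem}\label{lem:sum}
We have $W_\kappa(f)+W_\kappa(g)\geq\delta^2/8$.
\end{lem}

\begin{proof}
By \eqref{eq:fg} and \eqref{eq:wval},
\begin{align*}
W_\kappa(f)&=b^2-a^2+\tfrac12{\sum}^*a_{\xi,\eta}^2\,w(\eta/\kappa)\,,\\
W_\kappa(g)&=a^2-b^2+\tfrac12{\sum}^*a_{\xi,\eta}^2\,w(\xi/\kappa)\,.
\end{align*}
The terms in $a$ and $b$ cancel in the sum. Let $s=\xi/\kappa$ and $s'=\eta/\kappa$. From $s^2+s'^2=1$ we get $s+s'\geq1$, hence $P(1-s)\geq P(s')$ and $P(1-s')\geq P(s)$. We also have $\max(s,s')>\frac23$. Therefore
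\[
w(s)+w(s')\geq P(1-s)^2+P(1-s')^2\geq P(\tfrac13)^2=\tfrac{25}{81}>\tfrac14\,.\qedhere
\]
\end{proof}

\subsection{The case where the points on the axes dominate.}

Lemma~\ref{lem:sum} says nothing about $\cos nx+\cos ny$, and little about its perturbations. The restriction $1+\cos ny$ touches zero without changing sign, so we have to show that a perturbation cannot remove most of these zeros on both sides at once.

\begin{lem}\label{lem:axis}
If $2\sqrt m\,\delta<\max(|a|,|b|)$, then $\nu(f)+\nu(g)\geq\kappa/(8\pi m)$.
\end{lem}

\begin{proof}
After exchanging $x$ and $y$ and changing the sign of $\Psi$ if necessary, we have $0\leq a\leq|b|$. Then $b\neq0$, so $\kappa=n\pi/\ell_2$ with an integer $n\geq1$. Write
\[
f(y)=a+b\cos\kappa y+v(y)\,,\qquad|v|\leq\sqrt m\,\delta<|b|/2\,.
\]
Let $z_j=z_0+2\pi j/\kappa$ be the points where $b\cos\kappa y=-|b|$. There are $n$ of them in a period. Half-way between them, $f$ is positive:
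\begin{equation}\label{eq:pos}
f(z_j+\pi/\kappa)\geq a+|b|/2>0\,.
\end{equation}

Consider the function $\phi(j)=f(z_j)=a-|b|+v(z_j)$ on $\Z/n\Z$. The frequencies of $v$ are $\pm p\pi/\ell_2$ with $0<p<n$, and they give the non-trivial characters $e^{\pm2\pi ipj/n}$. So $\phi$ has mean $a-|b|\leq0$, and it is a combination of at most $2m$ characters.

We claim that $\phi(j)\leq0$ for at least $n/(4m)$ values of $j$. This is clear if $\phi\equiv0$. Otherwise, let $\phi_-=\max(-\phi,0)$. Each Fourier coefficient of $\phi$ is at most the mean of $|\phi|$. The mean of $|\phi|$ is at most twice the mean of $\phi_-$, because $\phi$ has non-positive mean. Hence
\[
\max|\phi|\leq\frac{4m}n\sum_j\phi_-(j)\leq\frac{4m}n\,\#\{j:\phi(j)<0\}\,\max|\phi|\,,
\]
which proves the claim.

If $\phi(j)\leq0$, then by \eqref{eq:pos} $f$ has a zero in $[z_j,z_j+\pi/\kappa)$. These intervals are disjoint. Thus $\nu(f)\geq n/(8m\ell_2)=\kappa/(8\pi m)$.
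\end{proof}

\subsection{Proof of Theorem \ref{thm:rect}.}

We show that
\begin{equation}\label{eq:numain}
\nu(f)+\nu(g)\geq c\,\kappa/m\,.
\end{equation}
By Lemma~\ref{lem:axis}, we may assume that $2\sqrt m\,\delta\geq\max(|a|,|b|)$. Then $\delta>0$, and both $\|f\|_\infty$ and $\|g\|_\infty$ are at most
\[
|a|+|b|+\sqrt m\,\delta\leq5\sqrt m\,\delta\,.
\]
Lemma~\ref{lem:sum} and \eqref{eq:Linf} give
\[
\frac{\delta^2}8\leq C\,\frac{\nu(f)+\nu(g)}\kappa\,m\,\delta^2\,,
\]
which is \eqref{eq:numain}. The theorem now follows from \eqref{eq:Znu} and Lemma~\ref{lem:euler}.\qed

\section{Extension to triangles.}\label{s:tri}

\subsection{The equilateral triangle.}

Let $T$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Its reflection group $\mathcal G$ contains the rotation by $\frac{2\pi}3$ about the origin and the reflection $(x,y)\mapsto(x,-y)$. It also contains the translations by the lattice $\Gamma$ generated by $(\frac32,\pm\frac{\sqrt3}2)$.

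A Neumann eigenfunction with eigenvalue $\lambda=\kappa^2>0$ is therefore of the form
\[
\Psi(x,y)=\sum_{\zeta\in\Gamma^*,\ |\zeta|=\kappa}a_\zeta\,e^{i(\zeta_1x+\zeta_2y)}\,,
\]
where $\Gamma^*$ is the dual lattice. The coefficient $a_\zeta$ is unchanged when $\zeta$ is rotated by $\frac{2\pi}3$ or replaced by $(\zeta_1,-\zeta_2)$. On $\Gamma^*$ we have $|\zeta|^2=\frac{16\pi^2}9(p^2+pq+q^2)$ with $p,q\in\Z$. By the divisor bound, the number $N$ of terms in the sum is $\mathcal O_\epsilon(\lambda^\epsilon)$.

\begin{prop}\label{prop:tri}
We have $Z(\Psi)\geq c\,\kappa/N$.
\end{prop}

\begin{proof}
The function $f(x)=\Psi(x,0)$ has period $3$. Each segment $[j,j+1]\times\{0\}$, $j\in\Z$, is mapped onto a side of $T$ by an element of $\mathcal G$. Hence $\nu(f)\leq Z(\Psi)$.

We have $\hat f(\zeta_1)=2a_\zeta$ if $\zeta_2\neq0$, and $\hat f(\zeta_1)=a_\zeta$ if $\zeta_2=0$. Therefore
\[
W_\kappa(f)=\sum_\zeta|a_\zeta|^2\,\tilde w(|\zeta_1|/\kappa)\,,\qquad
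\tilde w(s)=\begin{cases}2w(s)\,,&s<1\,,\\2\,,&s=1\,.\end{cases}
\]

We group the $\zeta$ into orbits of the rotation. The three values of $|\zeta_1|/\kappa$ on an orbit are
\[
s_0=\cos\psi\,,\qquad s_1=\cos(\tfrac\pi3-\psi)\,,\qquad s_2=\cos(\tfrac\pi3+\psi)\,,
\]
for some $\psi\in[0,\frac\pi6]$. If $\psi=0$, then $s_1=s_2=\frac12$, and \eqref{eq:wval} gives $\sum_j\tilde w(s_j)\geq2$. If $\psi>0$, then $\frac56<s_0<1$ and $s_1\geq\frac12$, and \eqref{eq:wval} gives $\sum_j\tilde w(s_j)\geq\frac52+0-2=\frac12$. Thus
\[
W_\kappa(f)\geq\frac16\sum_\zeta|a_\zeta|^2\geq\frac{\|f\|_\infty^2}{6N}\,,
\]
and we conclude by \eqref{eq:Linf}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

For rectangles we combine Theorem~\ref{thm:rect} with \eqref{eq:mult}. For the equilateral triangle we combine Proposition~\ref{prop:tri}, Lemma~\ref{lem:euler} and the bound on $N$.

The two other triangles are halves of a square and of an equilateral triangle. By even reflection, a Neumann eigenfunction of the half extends to a Neumann eigenfunction of the whole polygon, with the same eigenvalue. The extension has at most twice as many nodal domains, so the lower bound passes to the half.\qed

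\section{Analysis for almost all eigenvalues of the square.}\label{s:generic}

For $S=(0,\pi)^2$, the eigenvalues are the integers $n$ that are sums of two squares. The frequencies of $f$ and $g$ belong to
\[
J(n)=\{\Re z\;:\;z\in\Z[i],\ |z|^2=n\}\,.
\]
The factor $1/m$ in Theorem~\ref{thm:rect} can be removed when $J(n)$ has no additive structure. We use one large prime factor of $n$ to exclude such structure. Arguments of this kind appear in \cite{BB}, and in \cite{CKW} for relations among the first coordinates of lattice points. The $L^4$ estimate follows Zygmund \cite{Zy2}.

\subsection{Good eigenvalues.}

Let $r(n)$ be the number of Gaussian integers of norm $n$. For each prime $p\equiv1\pmod4$, we fix $\varpi_p\in\Z[i]$ of norm $p$. We say that $p$ is \emph{exceptional for $n'$} if there are $w_1,\dots,w_4\in\Z[i]$ of norm $n'$ such that
\[
\zeta:=w_1-w_2-w_3+w_4\neq0\qquad\text{and}\qquad\Re(\varpi_p\zeta)=0\,.
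\]
A given $\zeta\neq0$ confines $\varpi_p$ to a line through the origin. Since $\varpi_p$ has coprime coordinates, this determines $p$. So at most $r(n')^4$ primes are exceptional for $n'$.

We call a positive eigenvalue $n$ \emph{good} if $n=pn'$, where $p\equiv1\pmod4$ is a prime that does not divide $n'$ and is not exceptional for $n'$. Let $\mathcal B$ be the set of positive eigenvalues that are not good.

\begin{lem}\label{lem:good}
If $n$ is good, then every eigenfunction with eigenvalue $n$ satisfies $\mu(\Psi)\geq c\sqrt n$.
\end{lem}

\begin{proof}
If $|z|^2=n$, then $\varpi_p$ divides $z$ or $\bar z$. Hence every $x\in J(n)$ can be written as $x=\Re(\varpi_pw(x))$, where $w(x)\in\Z[i]$ has norm $n'$.

Fix an integer $e\neq0$, and consider the pairs $(x,x')\in J(n)^2$ with $x-x'=e$. Since $p$ is not exceptional, $w(x)-w(x')$ takes the same non-zero value for all of them. Two distinct circles meet in at most two points, so there are at most two such pairs. Consequently
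\[
\|f\|_4^4=\sum_{e\in\Z}\Big|\sum_{x-x'=e}\hat f(x)\overline{\hat f(x')}\Big|^2\leq3\|f\|_2^4\,,
\]
and the same holds for $g$.

As $n$ is not a perfect square, $a=b=0$ and $\|f\|_2^2=\|g\|_2^2=\delta^2/2>0$. Lemma~\ref{lem:sum} and \eqref{eq:L4} now give $\nu(f)+\nu(g)\geq c\sqrt n$. We conclude by \eqref{eq:Znu} and Lemma~\ref{lem:euler}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}.}

It remains to estimate the size of $\mathcal B$. Let $X$ be large and $Y=e^{\sqrt{\log X}}$. We use the bound $r(n)\leq4\tau(n)$, where $\tau$ is the divisor function, and the classical estimate
\[
\sum_{n\leq x}\tau(n)^j=\mathcal O_j\big(x(\log x)^{2^j-1}\big)\,.
\]
Each $n\in\mathcal B$ with $n\leq X$ falls into one of three classes.
\begin{itemize}
\item All prime factors of $n$ are at most $Y$. The number of such $n\leq X$ is $\mathcal O(Xe^{-u/2})$ with $u=\log X/\log Y=\sqrt{\log X}$; see \cite[Section III.5.1]{Te}.
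\item For some prime $p>Y$, $p^2$ divides $n$. The number of such $n$ is $\mathcal O(X/Y)$.
\item We have $n=pn'$ with a prime $p>Y$ that does not divide $n'$. Then $p\equiv1\pmod4$, because $n$ is a sum of two squares. As $n$ is not good, $p$ is exceptional for $n'$. The number of such $n$ is at most
\[
\sum_{n'\leq X/Y}r(n')^4=\mathcal O\big(XY^{-1}(\log X)^{15}\big)\,.
\]
\end{itemize}
This proves the bound on $\#(\mathcal B\cap[1,X])$.

The multiplicity of $n$ is at most $r(n)$. By the Cauchy--Schwarz inequality, the number of $k$ with $\lambda_{k,0}(S)\in\mathcal B\cap[1,X]$ is at most
\[
\Big(\#(\mathcal B\cap[1,X])\sum_{n\leq X}r(n)^2\Big)^{1/2}=o(X)\,.
\]
The total number of $k$ with $\lambda_{k,0}(S)\leq X$ is asymptotic to $\pi X/4$, and the last assertion follows.\qed

\section{Particular case of two nodal domains.}\label{s:two}

In this section we prove Theorem~\ref{thm:two}. The eigenfunctions with $\lambda=0$ are constant. Those with $\lambda=1$ change sign, so they have two nodal domains by Courant's theorem. We assume that $\lambda\geq2$ and $\mu(\Psi)=2$, and we look for a contradiction. By Lemma~\ref{lem:euler},
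\begin{equation}\label{eq:two}
Z(\Psi)\leq\sum_z\rho(z)\leq2\,.
\end{equation}

\subsection{Reduction by symmetry.}

If $\lambda\equiv2\pmod4$, all the indices in \eqref{eq:Psi} are odd. Then $\Psi$ vanishes on the lines $x=\frac\pi2$ and $y=\frac\pi2$, and $\mu(\Psi)\geq4$.

If $\lambda\equiv0\pmod4$, all the indices are even, so $\Psi$ is even with respect to both of these lines. By \eqref{eq:numain}, there is a zero $z\in\partial S$. If $z$ is not the midpoint of a side, the symmetries give four boundary zeros. If $z$ is a midpoint, a nodal arc entering $S$ at $z$ does not lie in the axis of symmetry through $z$ (see the proof of Lemma~\ref{lem:euler}). Its mirror image is then a second arc. So $\rho\geq2$ at $z$ and at the opposite midpoint. Both cases contradict \eqref{eq:two}.

Hence $\lambda$ is odd, and $\Psi(\pi-x,\pi-y)=-\Psi(x,y)$. By \eqref{eq:two}, the boundary zeros form at most one antipodal pair. So $f$ and $g$ have between them at most one zero in $(0,\pi)$, and if they have one, no corner is a zero.

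If $\lambda$ is not a perfect square, then $f$ and $g$ both have mean zero, and both vanish somewhere in $(0,\pi)$. We are left with $\lambda=n^2$, where $n\geq3$ is odd.

\subsection{The case of an odd square.}

Let $M^\pm(F)$ be the mean of a $2\pi$-periodic function $F$ over the $n$ points of a period at which $\cos ny=\pm1$. For a cosine polynomial $F=\sum_lF_l\cos ly$ of degree less than $2n$, we have
\begin{equation}\label{eq:grid}
M^\pm(F)=F_0\pm F_n\,.
\end{equation}

Exchanging $x$ and $y$ and changing the sign of $\Psi$ if necessary, we assume that $g>0$ on $(0,\pi)$. Both sets of $n$ points meet $(0,\pi)$, so $b\pm a=M^\pm(g)>0$. Replacing $\Psi(x,y)$ by $\Psi(\pi-x,y)$ changes the sign of $a$, so we also assume that $a\geq0$. Put $\beta=b-a>0$.

Since $M^-(f)=-\beta<0<M^+(f)$, the function $f$ changes sign at some $y_0\in(0,\pi)$. This is its only zero in $[0,\pi]$. No corner is a zero, so $g>0$ everywhere and $f(0)=g(0)>0$. With $\gamma=\cos y_0$, we obtain
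\[
F(y):=(\cos y-\gamma)f(y)\geq0\qquad\text{for all }y\,.
\]

The frequency $1$ does not occur in $f$, as $n^2-1$ is not a square. Hence $0<\langle F\rangle=-\gamma a$, which gives $a>0$ and $\gamma<0$. Let $e$ be the coefficient of $\cos(n-1)y$ in $f$. By \eqref{eq:grid}, $0\leq M^-(F)=\gamma\beta-e/2$, so
\begin{equation}\label{eq:elow}
|e|\geq2|\gamma|\beta>0\,.
\end{equation}
In particular, $2n-1=j^2$ for an odd integer $j\geq3$, and $e=a_{j,n-1}$. All the positive frequencies of $f$ are at least $j$.

\paragraph{The case $j\geq5$.}
Here $f$ contains none of the frequencies $1,2,3,4$. Therefore
\[
0\leq\big\langle F\,(1-\cos y)^3\big\rangle=a\big\langle(\cos y-\gamma)(1-\cos y)^3\big\rangle=a\big(-\tfrac{15}8-\tfrac52\gamma\big)\,.
\]
Thus $|\gamma|\geq\frac34$, and \eqref{eq:elow} gives $|e|\geq\frac32\beta$.

Let $g_l$ be the coefficient of $\cos lx$ in $g$, so that $g_j=e$. For $0<l<n$, \eqref{eq:grid} gives
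\[
M^-(g\cos lx)=\tfrac12(g_l-g_{n-l})\,.
\]
We use this for $l=j$ and $l=2j$, noting that $2j<n$. The coefficients $g_{n-j}$, $g_{2j}$ and $g_{n-2j}$ vanish, because none of the following numbers is a square.
\begin{itemize}
\item $n^2-(n-j)^2=j(j^2-j+1)$. The two factors are coprime, and the second lies strictly between $(j-1)^2$ and $j^2$.
\item $4(n^2-4j^2)=(j^2-7)^2-48$. For a positive integer $t$, $t^2-48$ is a square only if $t\in\{7,8,13\}$, whereas $j^2-7\geq18$.
\item $n^2-(n-2j)^2=2j(j-1)^2$. Here $2j\equiv2\pmod4$.
\end{itemize}
Hence $M^-(g\cos jx)=e/2$ and $M^-(g\cos2jx)=0$. Since $g>0$ and $M^-(g)=\beta$, the Cauchy--Schwarz inequality gives
\[
e^2/4\leq M^-(g)\,M^-(g\cos^2jx)=\beta^2/2\,.
\]
So $|e|\leq\sqrt2\,\beta<\frac32\beta$, a contradiction.

\paragraph{The case $j=3$.}
Here $n=5$. With $e'=a_{4,3}$, we have
\begin{align*}
f(y)&=a+b\cos5y+e\cos4y+e'\cos3y\,,\\
g(x)&=b+a\cos5x+e\cos3x+e'\cos4x\,.
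\end{align*}
At the points $z_l=\pi+2\pi l/5$, direct substitution gives
\[
f(z_l)=-\beta+e\cos\tfrac{2\pi l}5-e'\cos\tfrac{4\pi l}5=-g(z_{2l})<0\,.
\]
For $l=-2$ this reads $f(\frac\pi5)<0$. Hence $y_0<\frac\pi5$ and $\gamma>0$, again a contradiction. Theorem~\ref{thm:two} is proved.\qed

\section{Analysis for $h>0$.}\label{s:robin}

We fix $h\in(0,+\infty)$ and translate the square, so that $S=I^2$ with $I=(-\frac\pi2,\frac\pi2)$. We use Stern's family of eigenfunctions, analysed for $h=+\infty$ in \cite{BH}, with the sines replaced by Robin eigenfunctions.

\subsection{The quotient of two eigenfunctions of the interval.}

By \cite[Section 2]{GH}, the Robin eigenvalues of $I$ are $(\alpha_p/\pi)^2$, where $p\in\N$ and $\alpha_p=\alpha_p(h)\in(p\pi,(p+1)\pi)$. The eigenfunction $u_p$ is $\cos(\alpha_px/\pi)$ for even $p$ and $\sin(\alpha_px/\pi)$ for odd $p$. It has exactly $p$ zeros in $\bar I$, all of them simple and interior. In particular, $u_0>0$ on $\bar I$. Because $h>0$, we also have $u_0'<0$ on $(0,\frac\pi2]$.

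Let $q=2r-1$ with $r\geq1$, and consider the odd function $\varphi=u_q/u_0$.

\begin{lem}\label{lem:sonin}
The critical points of $\varphi$ in $\bar I$ are $\pm y_1,\dots,\pm y_r$, where $0<y_1<\dots<y_r=\frac\pi2$. Moreover,
\[
\varphi(y_i)=(-1)^{i-1}M_i\qquad\text{with}\qquad0<M_1<\dots<M_r\,.
\]
\end{lem}

\begin{proof}
Let $\sigma=(\alpha_q^2-\alpha_0^2)/\pi^2>0$. As in \cite[Lemma 6.2]{GH}, we consider the Wronskian $u_0^2\varphi'=u_0u_q'-u_0'u_q$. It vanishes at $\pm\frac\pi2$ by the Robin condition, and
\[
(u_0^2\varphi')'=-\sigma u_0^2\varphi\,.
\]
So it is strictly monotone on each of the $q+1$ intervals into which the zeros of $\varphi$ divide $\bar I$. By Rolle's theorem and the boundary condition, it vanishes exactly once in each of them. This gives the $2r$ critical points and the alternating signs.

For the monotonicity we use Sonin's argument \cite[Section 7.31]{Sz}. The function $H=\varphi^2+\varphi'^2/\sigma$ satisfies
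\[
H'=-\frac4\sigma\,\frac{u_0'}{u_0}\,\varphi'^2\,.
\]
Hence $H$ is strictly increasing on $[0,\frac\pi2]$, and $H(y_i)=M_i^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:robin}.}

Put $M_0=0$, and choose $t>1$ such that $tM_{i-1}<M_i$ for $1\leq i\leq r$. The function
\[
\Psi(x,y)=t\,u_q(x)u_0(y)-u_0(x)u_q(y)
\]
is a Robin eigenfunction with eigenvalue $(\alpha_0^2+\alpha_q^2)/\pi^2\geq q^2$. It has the same sign as
\[
\Phi(x,y)=t\varphi(x)-\varphi(y)\,.
\]
Since $\Phi(-x,-y)=-\Phi(x,y)$, it suffices to prove that $\{\Phi>0\}$ is connected. We may work in $\bar S$, because a path in $\bar S$ on which $\Phi>0$ can be pushed into $S$ by a homothety of ratio close to $1$.

The local maxima of $\varphi$ on $\bar I$ are the points $p_i=(-1)^{i-1}y_i$, with values $M_i$. The local minima are the points $-p_i$, with values $-M_i$. A local minimum $-p_l$ that lies between $p_i$ and $p_j$ satisfies $l<\max(i,j)$. Hence
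\begin{equation}\label{eq:between}
\varphi\geq-M_{\max(i,j)-1}\quad\text{on the segment between $p_i$ and $p_j$}\,.
\end{equation}

Every component of $\{\Phi>0\}$ in $\bar S$ contains a local maximum of $\Phi$, that is, one of the points $V_{i,j}=(p_i,-p_j)$. We join these points by two kinds of segments.
\begin{itemize}
\item Let $i\leq j$. On the horizontal segment from $V_{i,j}$ to $V_{j,j}$, \eqref{eq:between} gives $\Phi\geq M_j-tM_{j-1}>0$.
\item Let $j\leq i+1$. On the vertical segment from $V_{i,j}$ to $V_{i,i}$, \eqref{eq:between} and the oddness of $\varphi$ give $\Phi\geq tM_i-M_i>0$.
\end{itemize}
So every $V_{i,j}$ is joined to a diagonal point $V_{l,l}$. Moreover, $V_{i,i+1}$ is joined to both $V_{i,i}$ and $V_{i+1,i+1}$. All the $V_{i,j}$ therefore lie in a single component, and $\mu(\Psi)=2$. As $q$ is an arbitrary odd integer, the theorem follows.\qed

\begin{rem}
For $h=0$, the function $u_0$ is constant and all the $M_i$ are equal, so there is no admissible $t$ when $r\geq2$. The limiting eigenfunctions $\cos qx\pm\cos qy$ on $(0,\pi)^2$ are exactly the borderline case treated in Lemma~\ref{lem:axis}.
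\end{rem}

\begin{rem}
Theorem~\ref{thm:main} has no analogue for cubes of dimension $d\geq3$. On $(0,\pi)^d$, consider the Neumann eigenfunction $\cos nx_1+\dots+\cos nx_d$. Neighbouring local maxima are joined by segments on which it is at least $d-2>0$, and similarly for the minima. So it has two nodal domains for every $n\geq1$.
\end{rem}

\end{document}
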